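# Power-Law Coarsening and a Specific Łojasiewicz Inequality for Birth-and-Death Dynamics at Phase Coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of the specific free energy of stationary particle systems under reversible birth-and-death dynamics when two phases coexist. For the planar Ising lattice gas at low temperature, we bound the specific free energy by a power of the specific Fisher information. As a consequence, it decays at least like a power of time from every stationary initial law, including the symmetric quench from infinite temperature. Conversely, we show that from a symmetric ergodic initial law it cannot decay faster than the Allen–Cahn rate $t^{-1/2}$, in a time-averaged sense and up to logarithms. This second result holds in all dimensions $d\ge2$, for the Ising model at all subcritical temperatures and for the continuum Widom–Rowlinson model at high activity. The key step shows that interfaces fluctuate on polynomial scales as soon as the dissipation is polynomially small.

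## 1. Introduction

Relative entropy per unit volume is the natural Lyapunov function of an infinite particle system. Building on [DHS], Huesmann and Stange [HS] identified non-interacting birth-and-death dynamics of stationary point processes as its gradient flow, and derived specific Talagrand, HWI and logarithmic Sobolev inequalities. Erbar, Huesmann and Stange [EHS] extended this to interacting processes under a Dobrushin condition. In both cases the entropy is uniformly convex and decays exponentially.

At phase coexistence the picture is different. A system started from disorder does not select a phase. It breaks up into growing domains, and its excess free energy sits on the interfaces between them. The Lifshitz–Allen–Cahn theory [Li, AC, Br] predicts that this excess decays like $t^{-1/2}$. One would like to know which inequality replaces the logarithmic Sobolev inequality here, and whether the microscopic dynamics obeys a power law at all. We prove

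- a Łojasiewicz inequality for the specific free energy of the planar low-temperature lattice gas,
- power-law decay of this free energy from every stationary initial law, and
- a lower bound with the Allen–Cahn exponent $1/2$, on the lattice and in the continuum.

### 1.1 Setting and Main Results

Let $d\ge2$ and $\Lambda_n=[0,n)^d$, and write $\Theta_w$ for the spatial shift. We consider two models.

*The Ising lattice gas.* A site $x\in\mathbb Z^d$ is occupied if $\sigma_x=1$ and empty if $\sigma_x=-1$. Let $H(\sigma)=-\sum_{x\sim y}\sigma_x\sigma_y$, and let $\pi_n\propto e^{-\beta H}$ on $\Lambda_n$ with periodic boundary conditions. Write $\sigma^x$ for $\sigma$ flipped at $x$. Births and deaths occur at rate $c_x(\sigma)=\psi(\beta H(\sigma^x)-\beta H(\sigma))$, where $\psi>0$ and $\psi(u)=e^{-u}\psi(-u)$. This includes the heat-bath and Metropolis dynamics. The critical inverse temperature is $\beta_c$ and the spontaneous magnetization is $m^*$.

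*The Widom–Rowlinson model.* Particles in $\mathbb R^d$ carry a sign $\pm$. A configuration is admissible if particles of opposite signs are at distance greater than $1$. The measure $\pi_n$ is the Poisson process on $\Lambda_n$, with intensity $z$ for each sign, conditioned to be admissible. Particles die at rate $1$, and particles of each sign are born at rate $z$ wherever admissibility allows. This is the Ornstein–Uhlenbeck dynamics of [HS] with a hard-core constraint. We only consider admissible laws.

In both models the finite-volume dynamics is reversible for $\pi_n$. The *specific free energy* of a stationary law $\mathbf P$ is
$$\mathcal F(\mathbf P):=\lim_{n\to\infty}n^{-d}\,\mathrm{Ent}(\mathbf P_{|\Lambda_n}|\pi_n).$$
Up to a constant, it is the specific relative entropy with respect to the Bernoulli or Poisson process, plus the specific energy in the lattice case. We write $\mathbf P_t$ for the law of the infinite-volume dynamics at time $t$.

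For the lattice gas and $Q=f\pi_n$, the Fisher information and its specific version are
$$\mathrm I(Q|\pi_n):=\frac12\sum_x\pi_n\Big[c_x(\sigma)\big(f(\sigma^x)-f(\sigma)\big)\log\frac{f(\sigma^x)}{f(\sigma)}\Big],\qquad \mathcal I(\mathbf P):=\liminf_{n\to\infty}n^{-d}\,\mathrm I(\mathbf P_{|\Lambda_n}|\pi_n).$$

Our first result replaces the specific logarithmic Sobolev inequality of [HS, EHS].

**Theorem 1.1 (Specific Łojasiewicz inequality).** *There is $\beta_0<\infty$ such that the following holds for the lattice gas with $d=2$ and $\beta\ge\beta_0$. There are $\alpha>0$ and $C<\infty$ such that every stationary law satisfies*
$$\mathcal F(\mathbf P)\le C\,\mathcal I(\mathbf P)^{\alpha}.$$

Its finite-volume form yields a rate of relaxation without any assumption on the initial law beyond stationarity.

**Theorem 1.2 (Power-law decay).** *In the same setting there are $\alpha>0$ and $C<\infty$ such that, for every stationary $\mathbf P_0$,*
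$$\mathcal F(\mathbf P_t)\le C\,t^{-\alpha},\qquad t>0.$$

For the converse, call a law *symmetric* if it is invariant under the exchange of $+$ and $-$.

**Theorem 1.3 (Allen–Cahn bound).** *Let $d\ge2$. Consider the lattice gas with $\beta>\beta_c$, or the Widom–Rowlinson model with $z\ge z_0(d)$. Let $\mathbf P_0$ be stationary, ergodic and symmetric, with $\mathcal F(\mathbf P_0)<\infty$. Then*
$$\int_2^\infty\mathcal F(\mathbf P_t)\,(\log t)^{\frac1{2(d-1)}}\,\frac{dt}{\sqrt t}=\infty .$$
*In particular, $\limsup_{t\to\infty}t^{1/2}(\log t)^2\mathcal F(\mathbf P_t)=\infty$. If $\mathbf P_0$ has a finite range of dependence, then also $\mathcal F(\mathbf P_t)\ge c/t$ for all $t\ge1$.*

Examples of such initial laws are independent fair spins and the empty Widom–Rowlinson configuration. Together, the theorems show that coarsening in the plane takes place on a polynomial scale.

**Corollary 1.4.** *Let $d=2$ and $\beta\ge\beta_0$, and start the lattice gas from independent fair spins. Then*
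$$c\,t^{-1}\le\mathcal F(\mathbf P_t)\le C\,t^{-\alpha},\qquad t\ge1.$$
*Moreover, for every $a<m^*$, the average spin in $\Lambda_\ell$ at time $t$ has modulus at least $a$ with probability at least $1-C\ell t^{-\alpha}-Ce^{-c\ell}$, with constants depending on $a$.*

We do not obtain the predicted law $\mathcal F(\mathbf P_t)\asymp t^{-1/2}$. Our exponent $\alpha$ is small and depends on $\beta$, and the upper bound is proved only on the planar lattice at low temperature. For $d\ge3$ we expect it to fail for some initial laws, since flat interfaces are rigid at low temperature.

The main obstacle to Theorem 1.1 is an array of parallel interfaces. They have no curvature, so only thermal fluctuations can bring two of them together. If the dissipation is polynomially small, every modification along a curve of logarithmic length is nearly in detailed balance. By chaining such modifications we translate arcs of polynomial length. This shows first that interfaces are straight. We then move kinks along an interface until its middle part meets a neighbour. Such contacts are very unlikely, so the interfaces must be far apart.

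### 1.2 Connection to the Literature

That the free energy decreases and that limit points are Gibbs measures goes back to Holley [Ho]. A continuum version is proved in [JKSZ], and [HL] treats continuous spins. These results give no rate at coexistence. Steenbeck [St] relates modified logarithmic Sobolev inequalities to uniqueness of Gibbs measures.

The quantitative results known to us for the planar low-temperature dynamics concern situations in which one phase is favoured. Ganguly and Gheissari [GG] prove polynomial mixing with plus boundary conditions, improving [LMST], and Gheissari and Sly [GS] prove rapid ordering from biased initial data. To our knowledge, no power-law upper bound was known for the symmetric quench. We use neither these results nor monotonicity of the dynamics.

Several ingredients have well-known precedents. That planar interfaces are destroyed by their fluctuations is the mechanism of the Aizenman–Higuchi theorem. Lemma 3.3 follows its finite-volume version by Coquille and Velenik [CV], with the random-line inequalities of [PV]. Lemma 3.4 is an analogue for contours of the moving-particle estimates of hydrodynamic limits, see e.g. [GPV]. Trying a deformation in both directions is the device of Pfister's proof of the Mermin–Wagner theorem [Pf]. The contour dynamics in Lemma 2.2 is from [FFG].

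Theorem 1.3 combines an interpolation inequality with a dissipation inequality, as Kohn and Otto [KO] did for the Cahn–Hilliard equation. In our case there is no conservation law, and ergodicity and symmetry take its place. The test functions are close to those of Bodineau and Martinelli [BM], and the time-reversal argument is that of [LZ].

### 1.3 Structure of the Paper

Section 2 collects facts about finite-volume approximation and contours. Section 3 shows how to move contours when the dissipation is small. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3 and Corollary 1.4, using an equilibrium estimate from Appendix A.

## 2. Preliminaries

Constants $c,C$ may depend on the model parameters and change from line to line. Constants $C_0$ may also change, but they are absolute. In particular they do not depend on $\beta$.

### 2.1 Finite-Volume Approximation

We construct all dynamics from common Poisson clocks, or from common birth proposals and lifetimes.

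**Lemma 2.1.** *Let $s\le t$, and let $Q^n_t$ be the law at time $t$ of the dynamics on $\Lambda_n$ started at time $s$ from $\mathbf P_{s|\Lambda_n}$.*

*(i) Let $r\ge C(t-s+1)$. In a cube of side $k\ge1$ at distance at least $r$ from $\Lambda_n^c$, the finite- and infinite-volume processes agree at time $t$ with probability at least $1-Ck^de^{-r}$.*

*(ii) $\mathcal F(\mathbf P_t)\le\liminf_n n^{-d}\mathrm{Ent}(Q_t^n|\pi_n)\le\mathcal F(\mathbf P_s)$.*

*Proof.* (i) A disagreement requires a time-ordered chain of $j=\lfloor r\rfloor-1$ clock rings or proposals that ends in the cube, with consecutive ones at distance at most $1$. The expected number of such chains is at most $k^d(C(t-s))^j/j!$.

(ii) The second inequality holds because entropy decreases in finite volume. For the first, split $\mathrm{Ent}(Q^n_t|\pi_n)$ into the entropy relative to the product reference measure, the energy, and the logarithm of the partition function. By (i), the energy per volume converges to that of $\mathbf P_t$. By superadditivity, the first term is at least the sum of the entropies in a tiling by cubes of side $k$. Apply (i) and lower semicontinuity to the tiles far from the boundary, then let $n\to\infty$ and $k\to\infty$. ∎

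### 2.2 Contours

From here to the end of Section 4 we consider the lattice gas on the two-dimensional torus, with $\beta$ large. Put $\pi=\pi_n$ and $\zeta=e^{-2\beta}$. We identify the dual lattice with $\mathbb Z^2$ and write $|\cdot|$ for the $\ell^1$ norm.

Split every dual vertex into two copies, one carrying the north and east edges and one carrying the south and west edges. Join the copies by an auxiliary edge of length zero. This gives a hexagonal lattice whose faces are the sites. The dual edges separating opposite spins, completed by auxiliary edges, form vertex-disjoint simple cycles in this lattice. These are the *contours*, and $\pi(\sigma)$ is proportional to $\zeta$ raised to their total length. An *arc* is a subpath of a contour, and its *displacement* is the difference of its endpoints. At most $C_04^\ell$ paths of length $\ell$ start at a given vertex.

Given an integer $K\ll n$, a contour is *small* if its length is at most $K$, and *large* otherwise. We write $\Gamma$ for the union of the large contours and $|\Gamma|$ for its length. For a set of sites $A$, the configuration $\sigma^A$ is $\sigma$ flipped on $A$. For a small contour $\gamma$, the configuration $\sigma^\gamma$ is $\sigma$ flipped inside $\gamma$.

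**Lemma 2.2.** *Let $\mathcal S$ be any set of small contours, and let $\nu$ give each disjoint family $\omega\subset\mathcal S$ a weight proportional to $\prod_{\gamma\in\omega}\zeta^{|\gamma|}$.*

*(i) The partition function equals $\exp\sum_{\mathcal C}\Psi(\mathcal C)$, where the sum runs over connected clusters of contours from $\mathcal S$. The function $\Psi$ is translation invariant, does not depend on $\mathcal S$, and satisfies $\sum_{\mathcal C\ni v}|\Psi(\mathcal C)|e^{\operatorname{diam}\mathcal C}\le1$ for every vertex $v$.*

*(ii) Let $L$ generate the chain that removes each contour at rate $1$ and adds $\gamma\in\mathcal S$ at rate $\zeta^{|\gamma|}$ when this is possible. Its spectral gap is at least $1/2$. If $h$ is $1$-Lipschitz for $\mathsf d(\omega,\omega')=\sum_{\gamma\in\omega\triangle\omega'}|\gamma|$, then $h-\nu(h)=-Lu$ for a $2$-Lipschitz function $u$.*

*Proof.* Part (i) is the Kotecký–Preiss theorem [KP]. For (ii), couple the chains from $\omega$ and $\omega\cup\{\gamma\}$ with the same clocks. The distance has drift at most $-|\gamma|+\sum_{\gamma'\cap\gamma\ne\emptyset}|\gamma'|\zeta^{|\gamma'|}\le-|\gamma|/2$. By path coupling, $e^{tL}$ contracts Lipschitz constants by $e^{-t/2}$. This gives the gap, and we take $u=\int_0^\infty e^{tL}(h-\nu(h))\,dt$. ∎

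## 3. Moving Contours at Small Dissipation

Fix a translation invariant law $P=g^2\pi$ on the torus, with $g\ge0$, and put
$$\mathcal D:=\pi\big[(g(\sigma^0)-g(\sigma))^2\big].$$
We use the scales
$$M=\lceil e^{\kappa K}\rceil,\qquad R=KM^2,$$
where $\kappa\in(0,1/10)$ is an absolute constant fixed in Section 4.3. We take $K\ge K_0(\beta)$ and $n\ge n_0(K)$. In particular $MR\le e^{K}$, so powers of $R$ can be absorbed in $e^{C_0K}$. A quantity is *negligible* if it is at most $R^{C_0}e^{-K}+e^{CK}\mathcal D$.

### 3.1 Local Moves

**Lemma 3.1.** *(i) If $A$ lies in a square of side $r$ and has at most $r$ boundary edges, then $\pi[(g(\sigma^A)-g(\sigma))^2]\le e^{Cr}\mathcal D$.*

*(ii) Suppose that an event $E$ has conditional $\pi$-probability at most $p$, given any configuration outside some fixed square of side $r$. Then $P(E)\le2p+e^{Cr}\mathcal D$.*

*Proof.* (i) Flip the sites of $A$ one at a time in lexicographic order. Every initial segment $A'$ has at most $3r$ boundary edges, so $\pi(\sigma)\le e^{Cr}\pi(\sigma^{A'})$. Apply the Cauchy–Schwarz inequality to the at most $r^2$ steps.

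(ii) Let $\bar g$ be the conditional expectation of $g$ given the outside. The spectral gap in the square is at least $e^{-Cr}$ for every boundary condition [Ma, Theorem 3.8]. Hence $\pi[(g-\bar g)^2]\le e^{Cr}\mathcal D$. Now use $g^2\le2\bar g^2+2(g-\bar g)^2$. ∎

Let $B=[-200R,200R]^2$. The *state* $Y$ of $\sigma$ consists of $\Gamma$, the small contours not contained in $B$, and the spin at one fixed site far from $B$. All moves below change only $\Gamma$. By Lemma 2.2 (i),
$$\pi(Y)\propto\zeta^{|\Gamma|}\exp\Big(-\sum_{\mathcal C\cap\Gamma\ne\emptyset}\Psi(\mathcal C)\Big),\tag{3.1}$$
where the sum runs over clusters in $B$ that avoid the recorded small contours. The constant of proportionality does not depend on $\Gamma$. Put $G(Y)=\pi(g|Y)$.

Two states differ by an *elementary move* if an arc of $\Gamma$ is replaced by another arc, both having length at most $C_0K$ and distance at least $R$ from $B^c$.

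**Lemma 3.2.** *We have $\pi[(g-G)^2]\le e^{CK}\mathcal D$. Moreover, summing over elementary moves,*
$$\sum_{Y\to Y'}\pi(Y)\big(G(Y)-G(Y')\big)^2\le e^{CK}\mathcal D .$$

*Proof.* Given $Y$, the remaining small contours have a law as in Lemma 2.2. The gap and Lemma 3.1 (i) give the first claim.

For the second, fix the old and the new arc. There are at most $e^{CK}$ choices. Their sum modulo $2$ is the boundary of a set $A$ as in Lemma 3.1 (i), with $r=C_0K$. Let $\Omega$ be the set of configurations with state $Y$ in which no small contour meets the new arc. By Lemma 2.2 (i), $\pi(Y)\le e^{CK}\pi(\Omega)$. For $\sigma\in\Omega$, the configuration $\sigma^A$ has state $Y'$, and $\pi(\sigma)\le e^{CK}\pi(\sigma^A)$. Therefore
$$\pi(Y)(G(Y)-G(Y'))^2\le e^{CK}\sum_{\sigma\in\Omega}\pi(\sigma)\Big[(G(Y)-g(\sigma))^2+(g(\sigma)-g(\sigma^A))^2+(g(\sigma^A)-G(Y'))^2\Big].$$
Sum over $Y$ and use the first claim and Lemma 3.1 (i). ∎

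In particular, every set $E$ of states satisfies
$$\pi(G^2\mathbf 1_E)\le P(E)\le2\pi(G^2\mathbf 1_E)+e^{CK}\mathcal D.\tag{3.2}$$

### 3.2 Absence of Contacts

A state is *regular* if the following two conditions hold.

- **(R1)** Every large contour meeting $B$ is longer than $10^4K$.
- **(R2)** Any two vertices of $\Gamma\cap B$ at distance at most $20K$ are joined by an arc of length at most $40K$.

**Lemma 3.3.** *The $P$-probability that the state is not regular is negligible.*

*Proof.* *Step 1: arcs with small displacement.* Let $N\ge10^4$ be a constant depending on $\beta$, fixed below. Let $\lambda$ be a path or cycle of length $\ell\in[K,NK]$ whose displacement has norm at most $\ell/2$. Close it by a shortest path. The sum modulo $2$ is the boundary of a set $A$. If $\lambda$ is part of a contour of $\sigma$, then $\pi(\sigma)\le\zeta^{\ell/2}\pi(\sigma^A)$. By Lemma 3.1 (i), this event has $P$-probability at most $2\zeta^{\ell/2}+e^{C\ell}\mathcal D$. Summing over $\lambda$, the probability that such a path occurs within distance $R$ of $B$ is negligible.

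*Step 2: two interfaces near one point.* Take a square of side $r$, centred at $0$, and let $\mathsf H$ be the union of its hexagons. Given the outside spins, the contour edges in $\mathsf H$ form a subgraph $F$ whose odd vertices are a prescribed set $b$ of boundary vertices. The weight of $F$ is $\zeta^{|F|}$. It consists of disjoint cycles and of paths pairing the points of $b$. We claim that, for some $\delta>0$, all large $r$ and all $b$,
$$\pi\big(\text{two paths of }F\text{ come within distance }\delta r\text{ of }0\ \big|\text{ outside}\big)\le e^{-cr}.\tag{3.3}$$

For a graph $\mathsf G$, let $Z_{\mathsf G}(b)$ be the total weight of its subgraphs with odd vertices $b$. Then $Z_{\mathsf G}(b)/Z_{\mathsf G}(\emptyset)=\langle\prod_{v\in b}s_v\rangle_{\mathsf G}$ is a correlation of the dual Ising model. The auxiliary edges have infinite coupling, so this is a square-lattice model above its critical temperature. Its inverse correlation length $\tau$ is a norm with strictly convex unit ball [CIV]. Griffiths' inequalities give
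$$\langle s_us_v\rangle_{\mathsf G}\le e^{-\tau(u-v)},\qquad\langle s_us_v\rangle_{\mathsf H}\ge e^{-\tau(u-v)-o(r)},$$
the latter uniformly in $u,v\in\mathsf H$, by multiplying correlations along a segment. In particular, summing over paths $\lambda$ from $u$ to $v$,
$$\sum_\lambda\zeta^{|\lambda|}Z_{\mathsf G\setminus\lambda}(\emptyset)\le Z_{\mathsf G}(\{u,v\})\le e^{-\tau(u-v)}Z_{\mathsf G}(\emptyset).\tag{3.4}$$

Fix the endpoints $a=\{a_1,\dots,a_4\}$ of the two paths, and on each path an edge near $0$. Deleting these edges leaves four disjoint paths. Keep the other paths of $F$ fixed, sum out the four paths one after another by (3.4), and then sum over the other paths. The total weight is at most
$$C\exp\Big(-\sum_i\tau(a_i)+C\delta r\Big)Z_{\mathsf H}(b\setminus a).$$
For any numbering of $a$, Griffiths' inequality gives
$$Z_{\mathsf H}(b)\ge Z_{\mathsf H}(b\setminus a)\exp\big(-\tau(a_1-a_2)-\tau(a_3-a_4)-o(r)\big).$$
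Choose the numbering so that $a_1$ and $a_2$ form an angle at most $\pi/2$. Strict convexity then gives $\tau(a_1-a_2)\le\tau(a_1)+\tau(a_2)-cr$. There are polynomially many choices of endpoints and edges, so (3.3) follows for small $\delta$.

*Step 3: conclusion.* Take $r=CK$ so large that $\delta r\ge21K$ and $cr\ge K$, and take $NK\ge10r$. By Lemma 3.1 (ii), the probability that the event in (3.3) occurs for some square centred in $B$ is negligible.

Exclude this event and that of Step 1. Then (R1) holds. Let $p,q\in\Gamma\cap B$ with $|p-q|\le20K$, and consider the square centred at $p$. By Step 1, every arc inside it is shorter than $NK$, and it contains no entire large contour. So $p$ and $q$ lie on paths of $F$, and these paths coincide. By Step 1 again, the arc between $p$ and $q$ has length at most $40K$. ∎

### 3.3 Translating Long Arcs

Let $Y$ be regular. Take an arc $\lambda_1\lambda\lambda_2$ of $\Gamma$ in $[-100R,100R]^2$, with $|\lambda_1|,|\lambda_2|\le K$. Assume that its length is at most $50R$ and at most two thirds of the length of its contour.

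A *surgery* translates $\lambda$ by a vector of norm at most $4K$, and replaces $\lambda_1,\lambda_2$ by paths $\tilde\lambda_1,\tilde\lambda_2$ of length at most $4K$ that close the two gaps. It then erases loops on the two stretches reaching from $100K$ steps before $\tilde\lambda_i$ to $100K$ steps after it. Overlapping stretches are treated as one. We refer to $\lambda_1$ and $\lambda_2$ as the junctions.

**Lemma 3.4.** *(i) The result $Y'$ of a surgery is a state, and*
$$\big|\log(\pi(Y')/\pi(Y))-2\beta(|\Gamma|-|\Gamma'|)\big|\le C_0K .$$

*(ii) Each state is the start of at most $e^{C_0K}$ surgeries, and the result of at most $e^{C_0K}$ surgeries.*

*(iii) Summing over all surgeries on regular states,*
$$\sum_{Y\to Y'}\pi(Y)\big(G(Y)-G(Y')\big)^2\le e^{CK}\mathcal D .$$

*Proof.* (i) Every vertex of the new closed walk lies within distance $4K$ of a corresponding old vertex. If two new vertices coincide, the old ones are therefore joined by an arc of length at most $40K$, by (R2). Two vertices of the translated part cannot coincide, nor can two vertices of the fixed part. Hence all self-intersections occur within $50K$ steps of a junction, and the erasure removes them. By (R2) the new contour avoids the other large contours, and by (R1) it is large. It differs from the old one by a closed walk inside $B$, so $Y'$ is a state.

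Now compare the sums in (3.1). Clusters of diameter greater than $K$ that meet the old or the new arc contribute at most $C_0Re^{-K}\le C_0$. Clusters meeting the contour within $200K$ steps of a junction contribute at most $C_0K$. By (R2), a cluster of diameter at most $K$ that meets the rest of $\lambda$ meets no part of $\Gamma$ outside $\lambda$. The same holds for the translated arc in $\Gamma'$. The contributions of these clusters cancel by translation invariance.

(ii) Given either state, the surgery and the other state are determined by the translation, a bounded number of vertices of $B$, and a bounded number of paths of length at most $C_0K$.

(iii) For $0\le j\le|\lambda|$, let $Y_j$ result from the surgery on $Y$ that inserts $\tilde\lambda_1$, translates only the first $j$ steps of $\lambda$, and returns to $\lambda$ along a shortest path. Consecutive terms of $Y,Y_0,\dots,Y_{|\lambda|},Y'$ coincide or differ by an elementary move. By (i), $\pi(Y)\le e^{CK}\pi(Y_j)$. By (ii), each elementary move occurs in at most $e^{CK}$ of these chains. The claim follows from the Cauchy–Schwarz inequality and Lemma 3.2. ∎

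## 4. The Specific Łojasiewicz Inequality

### 4.1 Large Contours Are Straight

Call a regular state with $0\in\Gamma$ *straight* if the contour through $0$ is longer than $50R$ and the following holds. For one of the functions $h(p)=\pm p_1\pm p_2$, the arc $\xi$ of length $20R$ centred at $0$ splits into consecutive blocks of $K$ steps, each containing at most $K/400$ steps that decrease $h$. We call $h$ the *level* and $\xi$ the *strand*.

**Lemma 4.1.** *If $\beta\ge\beta_0$, the $P$-probability that $0\in\Gamma$ and the state is not straight is negligible.*

*Proof.* Let $\delta_0=10^{-3}$ and orient the contour through $0$. Let $\mathcal B$ be the set of regular states in which this contour contains two edge-disjoint arcs of length $K$, within $25R$ steps of $0$, whose displacements satisfy
$$|y+y'|\le(2-\delta_0)K.$$
For $Y\in\mathcal B$, take these arcs as $\lambda_1,\lambda_2$, and let $\lambda$ be the shorter arc between them. Replace $\lambda_1$ by a shortest path with displacement $y+y'$, and delete $\lambda_2$. This surgery shortens $\Gamma$ by at least $\delta_0K$. Using $G(Y)^2\le2G(Y')^2+2(G(Y)-G(Y'))^2$ and Lemma 3.4, we get
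$$\pi(G^2\mathbf 1_{\mathcal B})\le2e^{(C_0-2\beta\delta_0)K}+e^{CK}\mathcal D .$$
For $\beta\ge\beta_0$ this is negligible, and by (3.2) so is $P(\mathcal B)$.

Now let $Y\notin\mathcal B$ be regular, with $0\in\Gamma$. If the contour through $0$ is longer than $50R$, cut $\xi$ into blocks of $K$ steps. Otherwise cut the whole contour into such blocks and a shorter remainder. Every block has displacement $|y|>(1-\delta_0)K$. No two blocks have $y_i\ge\delta_0K$ and $y_i'\le-\delta_0K$ in the same coordinate. Hence, for a suitable choice of signs, every block satisfies
$$h(y)\ge|y|-4\delta_0K\ge(1-5\delta_0)K .$$
By (R1) this is impossible for a whole closed contour. So the contour is longer than $50R$, and each block has at most $5\delta_0K/2=K/400$ decreasing steps. Lemma 3.3 completes the proof. ∎

### 4.2 Large Contours Are Rare

The next proposition is the central estimate of the paper.

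**Proposition 4.2.** *The probability $P(0\in\Gamma)$ is at most $4K/M$ plus a negligible quantity.*

*Proof.* Call $p\in\Gamma$ *isolated* if, for at least one of the four vectors $e=(\pm1,\pm1)$, none of the points $p+je$ with $K\le j\le M$ lies in $\Gamma$. For fixed $e$, at most $K$ of any $M+1$ consecutive points on a line in direction $e$ have this property. By translation invariance, $0$ is an isolated point of $\Gamma$ with probability at most $4K/M$.

By Lemma 4.1, it remains to show that the straight states in which $0$ is not isolated have negligible probability. We fix the level function, the endpoints of the strand and its first edge. There are at most $R^{C_0}$ choices. We treat $h(p)=p_1+p_2$ and put $e=(1,-1)$. The other cases are identical.

The strand runs from a level below $-9R$ to a level above $9R$, and has at most $R/20$ decreasing steps. All its points of level $0$ are within $K$ steps of $0$.

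*Step 1: replacements.* A *slab* consists of the edges between levels $4k$ and $4k+4$. A *crossing* is a path of at most six steps from the lower to the upper level of a slab, which repeats no dual vertex and otherwise stays strictly between these levels. A slab is *simple* if the edges of $\xi$ in it form a crossing. The part of $\xi$ before that crossing then lies below the slab, and the part after it lies above.

A *$\pm$-replacement* in a simple slab substitutes a crossing whose displacement differs by $\pm e$, and translates the later part of $\xi$ by $\pm e$. The result $\xi'$ is again a simple path. The inverse operation is a $\mp$-replacement, and the other slabs are at most translated.

A slab without decreasing steps is simple, and admits replacements of both signs. For example, the crossing EEEE can be replaced by EEEN or by EESEEE. Call the slabs between levels $-5R$ and $-R$ the *left window*, and those between $R$ and $5R$ the *right window*. Each window contains at least $0.9R$ slabs without decreasing steps.

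*Step 2: rates.* Summing over clusters of small contours in the whole plane, define
$$w(\xi)=\zeta^{|\xi|}\exp\Big(-\sum_{\mathcal C\cap\xi\ne\emptyset,\ \operatorname{diam}\mathcal C\le K}\Psi(\mathcal C)\Big).$$
Give a replacement the rate $\min\{1,w(\xi')/w(\xi)\}$.

The clusters meeting the earlier part of $\xi$ have the same total weight before and after the replacement. By translation invariance, so do those meeting the later part. By inclusion–exclusion, $w(\xi')/w(\xi)$ therefore involves only clusters that meet one of the two crossings, or meet both the earlier and the later part. This has two consequences.

First, the ratio depends only on the new crossing and on the edges of $\xi$ within $2K$ levels of the slab, up to translation.

Second, $|\log(w(\xi')/w(\xi))|\le C+2b_k$. Here $b_k$ is the sum of $|\Psi(\mathcal C)|$ over the clusters that meet $\xi$ and both boundary levels of slab $k$. We have
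$$\sum_kb_k\le\sum_{\mathcal C\cap\xi\ne\emptyset}\operatorname{diam}(\mathcal C)\,|\Psi(\mathcal C)|\le C_0R.$$
So in each window, at least $R/2$ of the slabs without decreasing steps have $b_k\le C_0$.

Let $S^\pm_{\rm l}$ and $S^\pm_{\rm r}$ be the total rates of $\pm$-replacements in the left and right windows. By the second consequence, all four sums are initially at least $cR$. By the first, one replacement changes each sum by at most $C_0K$.

*Step 3: moves.* A *forward move* performs a $+$-replacement in the left window and a $-$-replacement in the right window. It translates the middle of the strand by $e$ and fixes both ends. A *backward move* uses the opposite signs. The rate $m(Y,Y')$ of a move is the product of the two rates. The total forward and backward rates are
$$U=S^+_{\rm l}S^-_{\rm r},\qquad V=S^-_{\rm l}S^+_{\rm r}.$$

Consider a regular state reached by at most $M$ moves. A further move is then a surgery. By (R2), a cluster of diameter at most $K$ that meets the moving part meets no part of $\Gamma$ outside the strand. Hence (3.1) gives $\pi(Y')/\pi(Y)=e^{O(Re^{-K})}w(\xi')/w(\xi)$. The ratio of the weights $w$ is the product of the ratios for the two replacements. Thus
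$$\pi(Y)\,m(Y,Y')=e^{O(Re^{-K})}\,\pi(Y')\,m(Y',Y).\tag{4.1}$$

*Step 4: forcing a contact.* Let $\mathcal A$ be the set of states under consideration for which $U\ge V$. The states with $U<V$ are treated in the same way, using backward moves.

Start with the measure $\pi$ restricted to $\mathcal A$, and make forward moves with probabilities $m/U$. Stop at the first time $T$ at which the state is not regular. Write $\mu$ for the resulting measure on paths $(Y_0,\dots,Y_T)$.

Since $0$ is not isolated, $je\in\Gamma$ for some $K\le j\le M$. This point is not on the strand, so it does not move. After $j-1$ moves, the point of the strand that started at $0$ would be at distance $2$ from it, contradicting (R2). Hence $T<M$.

Up to time $T$, each of the four sums changes by at most $C_0KM$, which is a fraction at most $C/M$ of its initial value. Since $U(Y_0)\ge V(Y_0)$, we obtain
$$V(Y_i)/U(Y_{i-1})\le1+C/M .$$
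Together with (4.1) and $MRe^{-K}\le1$, this gives, for $k\le T$,
$$\pi(Y_0)\prod_{i=1}^k\frac{m(Y_{i-1},Y_i)}{U(Y_{i-1})}\le C\,\pi(Y_k)\prod_{i=1}^k\frac{m(Y_i,Y_{i-1})}{V(Y_i)} .$$
For fixed $Y_k$, the last product sums to at most $1$ over $Y_{k-1},\dots,Y_0$. Therefore $\mu(T\ge k,\,Y_k=Y)\le C\pi(Y)$ for every $k$ and $Y$. It follows that
$$\begin{aligned}\pi(G^2\mathbf 1_{\mathcal A})&\le2\int G(Y_T)^2\,d\mu+2M\sum_{k<M}\int_{\{T>k\}}\big(G(Y_k)-G(Y_{k+1})\big)^2d\mu\\&\le CM\,P(\text{not regular})+CM^2e^{CK}\mathcal D ,\end{aligned}$$
by (3.2) and Lemma 3.4 (iii). Lemma 3.3 and (3.2) show that $P(\mathcal A)$ is negligible. ∎

### 4.3 From Contours to the Free Energy

We now fix $\kappa$ so small that the power $R^{C_0}$ in Proposition 4.2 is at most $e^{K/2}$. Then
$$P(0\in\Gamma)\le e^{-cK}+e^{CK}\mathcal D.\tag{4.2}$$

**Proposition 4.3.** *Let $\beta\ge\beta_0$, $K\ge K_0(\beta)$ and $n\ge n_0(K)$. Every law $Q$ on the torus satisfies*
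$$n^{-2}\mathrm{Ent}(Q|\pi_n)\le e^{-cK}+e^{CK}\big(n^{-2}\mathrm I(Q|\pi_n)\big)^{1/4}.$$

*Proof.* Let $P=g^2\pi$ be the average of the translates of $Q$. Then $\mathrm{Ent}(Q|\pi)\le\mathrm{Ent}(P|\pi)+2\log n$. By convexity and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we have $\mathcal D\le Cn^{-2}\mathrm I(Q|\pi)$. Since the entropy is at most $Cn^2$, we may assume $\mathcal D\le1$.

Let $\bar\sigma$ be obtained from $\sigma$ by erasing all small contours. Let $P'$ be the law under which $\bar\sigma$ is distributed as under $P$, and $\sigma$ given $\bar\sigma$ is distributed as under $\pi$.

Write $Z(\Gamma)$ for the partition function of the small contours avoiding $\Gamma$. Lemma 2.2 (i) gives $Z(\Gamma)\ge e^{-C|\Gamma|}Z(\emptyset)$. The full partition function is at most
$$2Z(\emptyset)\prod_{\gamma\text{ large}}(1+\zeta^{|\gamma|})\le2Z(\emptyset)\exp(n^2e^{-K}).$$
So each value of $\bar\sigma$ has $\pi$-probability at least $\frac12\exp(-C|\Gamma|-n^2e^{-K})$. Hence
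$$\mathrm{Ent}(P'|\pi)\le Cn^2P(0\in\Gamma)+n^2e^{-K}+\log2.\tag{4.3}$$

Next, let $h$ be $1$-Lipschitz for $\mathsf d$ on each fibre $\{\bar\sigma=\text{const}\}$. Apply Lemma 2.2 (ii) on each fibre. Reversibility, the Cauchy–Schwarz inequality and Lemma 3.1 (i) give
$$P(h)-P'(h)=-\pi(g^2Lu)\le2\sum_{\gamma\text{ small}}|\gamma|\zeta^{|\gamma|}\,\pi\big[|g(\sigma^\gamma)^2-g(\sigma)^2|\big]\le n^2e^{CK}\sqrt{\mathcal D}.$$
A small contour $\gamma$ encloses at most $K|\gamma|$ sites. By Kantorovich duality, $P$ and $P'$ can thus be coupled with expected Hamming distance at most $\varepsilon n^2$, where $\varepsilon=e^{CK}\sqrt{\mathcal D}$.

The mean energies of $P$ and $P'$ then differ by at most $C\varepsilon n^2$. By Fano's inequality, their Shannon entropies differ by at most $C\sqrt\varepsilon\,n^2$. Combine this with (4.2) and (4.3). ∎

*Proof of Theorem 1.1.* Apply Proposition 4.3 to $\mathbf P_{|\Lambda_n}$ and let $n\to\infty$. This gives $\mathcal F(\mathbf P)\le e^{-cK}+e^{CK}\mathcal I(\mathbf P)^{1/4}$ for all $K\ge K_0$. If $\mathcal I(\mathbf P)$ is small, take $K=\lfloor\log(1/\mathcal I(\mathbf P))/(8C)\rfloor$, or let $K\to\infty$ if it vanishes. Otherwise use that $\mathcal F$ is bounded. ∎

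*Proof of Theorem 1.2.* Let $Q^n_s$ be the law of the dynamics on the torus started from $\mathbf P_{0|\Lambda_n}$. We have
$$\int_0^t\mathrm I(Q_s^n|\pi_n)\,ds\le\mathrm{Ent}(Q^n_0|\pi_n)\le Cn^2 ,$$
so $\mathrm I(Q^n_s|\pi_n)\le Cn^2/t$ for some $s\le t$. The entropy at time $t$ is at most that at time $s$. Proposition 4.3 and Lemma 2.1 (ii) now give $\mathcal F(\mathbf P_t)\le e^{-cK}+e^{CK}t^{-1/4}$ for all $K\ge K_0$. For large $t$, take $K=\lfloor(\log t)/(8C)\rfloor$. For bounded $t$, use that $\mathcal F$ is bounded. ∎

## 5. The Allen–Cahn Bound

We return to the setting of Theorem 1.3. On the lattice, spatial integrals are sums and each spin counts as a particle with a sign. For a cube $\Delta$, let $m(\Delta)$ be the sum of the signs in $\Delta$ divided by its volume. Given $a>0$, a cube of side $2\ell$ is *pure* if its $2^d$ subcubes of side $\ell$ all have $m\ge a$, or all have $m\le-a$.

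**Lemma 5.1.** *There are $a,c_1>0$ and $\ell_0$ with the following property. For integers $\ell\ge\ell_0$, any $k$ disjoint cubes of side $2\ell$ in $\Lambda_n$ are all impure with $\pi_n$-probability at most $\exp(-c_1k\ell^{d-1})$. For the lattice gas, any $a\in(0,m^*)$ is allowed.*

The proof is in Appendix A. Below, $K\ge\ell_0$, and $\ell_0$ is increased when necessary.

### 5.1 An Interpolation Inequality

Let $\chi_u$ be the indicator that $u+\Lambda_{2K}$ is contained in $\Lambda_n$ and impure. Let $N_u$ be the number of particles in $u+\Lambda_K$.

**Lemma 5.2.** *Every law $Q$ on configurations in $\Lambda_n$ satisfies*
$$\int Q\big[\chi_u(1+K^{-d}N_u)\big]\,du\le CK\,\mathrm{Ent}(Q|\pi_n)+Cn^de^{-cK^{d-1}}.$$
*Every stationary $\mathbf P$ has intensity at most $C(1+\mathcal F(\mathbf P))$ and satisfies*
$$\mathbf P(\Lambda_{2K}\text{ impure})\le CK\mathcal F(\mathbf P)+Ce^{-cK^{d-1}}.\tag{5.1}$$

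*Proof.* Put $\theta=c_1K^{d-1}/2$, and consider a grid of $J$ disjoint cubes of side $2K$. Expanding the product and using Lemma 5.1 gives $\pi_n[\exp(\theta\sum\chi_u)]\le(1+e^{-\theta})^J$. The entropy inequality yields
$$Q\Big[\sum\chi_u\Big]\le\theta^{-1}\big(\mathrm{Ent}(Q|\pi_n)+Je^{-\theta}\big).$$
Integrating over the offset of the grid bounds $\int Q[\chi_u]\,du$ as claimed. On the lattice $N_u=K^d$, so nothing more is needed.

In the continuum, the particles are dominated under $\pi_n$ by a Poisson process of intensity $2z$, see Appendix A. For that process, $\exp((N_u-(4z+1)K^d)_+)$ has mean at most $1+e^{-K^d}$. The same argument gives
$$\int Q\big[(K^{-d}N_u-4z-1)_+\big]\,du\le\mathrm{Ent}(Q|\pi_n)+n^de^{-K^d},$$
where the integral runs over cubes in $\Lambda_n$. This proves the first claim. The others follow by taking $Q=\mathbf P_{|\Lambda_n}$ and letting $n\to\infty$. ∎

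Define the phase label and its correlation by
$$\varphi_K=\max\{-1,\min\{1,2m(\Lambda_K)/a\}\},\qquad\Phi_{K,w}=\varphi_K\cdot\varphi_K\circ\Theta_w .$$
If $\Lambda_{2K}$ is pure, then $\varphi_K=\varphi_{2K}\in\{\pm1\}$.

**Lemma 5.3.** *For every stationary $\mathbf P$ and every $w$,*
$$1-\mathbf P(\Phi_{K,w})\le C\Big(K\mathcal F(\mathbf P)+e^{-cK^{d-1}}+\sqrt{|w|\,\mathcal F(\mathbf P)}\Big).$$

*Proof.* We may assume $\mathcal F(\mathbf P)\le1$. Let $\ell=2^iK$ with $i\ge1$. Summing (5.1) over the intermediate scales, we have $\varphi_K=\varphi_\ell\in\{\pm1\}$ outside an event of probability at most $C\ell\mathcal F(\mathbf P)+Ce^{-cK^{d-1}}$. The intensity is bounded, so $\mathbf P|\varphi_\ell-\varphi_\ell\circ\Theta_w|\le C|w|/\ell$. Add these errors and optimize over $\ell$. ∎

### 5.2 A Dissipation Inequality

The next lemma plays the role that the bound of transport distance by dissipation has for a gradient flow.

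**Lemma 5.4.** *For $t\ge s+1$ and every $w$,*
$$|\mathbf P_t(\Phi_{K,w})-\mathbf P_s(\Phi_{K,w})|\le C\sqrt{K(t-s)}\,\big(\mathcal F(\mathbf P_s)+e^{-cK^{d-1}}\big).$$

*Proof.* Let $Q_r=Q^n_r$ be as in Lemma 2.1, and let $\mathcal L$ be the finite-volume generator. For a bounded function $F$, let $q(F)$ be the sum or integral, over all jumps, of the rate times the squared increment of $F$. If all increments of $F$ have modulus at most $1$, then
$$2|Q_tF-Q_sF|\le\mathrm{Ent}(Q_s|\pi_n)+\int_s^tQ_r[q(F)]\,dr.\tag{5.2}$$
Indeed, under the reversible path law started from $\pi_n$, time reversal of the exponential supermartingale shows that
$$\exp\Big(F(X_s)-F(X_t)-\int_s^t(e^{-F}\mathcal Le^F)(X_r)\,dr\Big)$$
has mean at most $1$. The path law started from $Q_s$ has relative entropy $\mathrm{Ent}(Q_s|\pi_n)$. Apply the entropy inequality, the bound $e^{-F}\mathcal Le^F\le\mathcal LF+q(F)$, and Dynkin's formula. Doing the same for $-F$ gives (5.2).

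Let $F=\int\Phi_{K,w}\circ\Theta_u\,du$, integrated over those $u$ for which $u+\Lambda_{2K}$ and $u+w+\Lambda_{2K}$ lie in $\Lambda_n$. A jump at $x$ changes $m(u+\Lambda_K)$ by at most $2K^{-d}\le a/2$. It therefore changes $\varphi_K\circ\Theta_u$ only if $x\in u+\Lambda_K$ and $\chi_u=1$. So the increment of $F$ has modulus at most
$$CK^{-d}\int\mathbf 1_{\{x\in u+\Lambda_K\}}\chi_u\,du\le C ,$$
and consequently $q(F)\le C\int\chi_u(1+K^{-d}N_u)\,du$. Since the entropy decreases in time, Lemma 5.2 gives
$$Q_r[q(F)]\le CK\,\mathrm{Ent}(Q_s|\pi_n)+Cn^de^{-cK^{d-1}}.$$
Apply (5.2) to $cF/\sqrt{K(t-s)}$, divide by $n^d$, and use Lemma 2.1 (i). ∎

### 5.3 Proof of the Lower Bound

*Proof of Theorem 1.3.* We first claim that for all $t$ and $K$ there is $w$ with
$$\mathbf P_t(\Phi_{K,w})\le1/2,\tag{5.3}$$
and that we can take $|w|\le C(t+K)$ if $\mathbf P_0$ has a finite range of dependence.

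Run the finite-volume dynamics in the cube obtained by enlarging $\Lambda_K$ by $r=C(t+K)$. Let $\eta$ be the resulting expectation of $\varphi_K$ at time $t$, as a function of the initial configuration. Disjoint cubes use independent clocks. Hence Lemma 2.1 (i) gives
$$\mathbf P_t(\Phi_{K,w})\le\mathbf P_0(\eta\cdot\eta\circ\Theta_w)+1/4\qquad\text{for }\|w\|_\infty>K+2r .$$
By symmetry, $\mathbf P_0(\eta)=0$. By ergodicity, the spatial averages of $\mathbf P_0(\eta\cdot\eta\circ\Theta_w)$ tend to $0$. Under finite-range dependence this term vanishes once $|w|\ge C(t+K)$. This proves the claim.

In the finite-range case, combine (5.3) with Lemma 5.3, for a large constant $K$. This gives $\mathcal F(\mathbf P_t)\ge c/t$ for $t\ge1$.

For the integral, let $K_j$ be the smallest power of two with $K_j\ge\ell_0$ and $e^{-cK_j^{d-1}}\le4^{-j}$, where $c$ is a constant valid in Lemmas 5.2–5.4. Then $K_j\le Cj^{1/(d-1)}$ and $K_{j+1}\in\{K_j,2K_j\}$ for $j\ge1$. Put
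$$u_j(w)=\mathbf P_{2^j}(\Phi_{K_j,w}),\qquad\varepsilon_j=\sqrt{2^jK_j}\,\mathcal F(\mathbf P_{2^j})+2^{-j}.$$
Use Lemma 5.4 for the change of time, and (5.1) for the change of $K_j$. This gives $|u_{j+1}(w)-u_j(w)|\le C\varepsilon_j$, uniformly in $w$.

Suppose that $\sum_j\varepsilon_j<\infty$. Then $K_j\mathcal F(\mathbf P_{2^j})\to0$, so Lemma 5.3 shows that $u_j(w)\to1$ for every fixed $w$. Hence
$$\inf_wu_j(w)\ge1-C\sum_{i\ge j}\varepsilon_i .$$
For large $j$ this contradicts (5.3). Thus $\sum_j\varepsilon_j=\infty$. Since $\mathcal F(\mathbf P_t)$ is non-increasing by Lemma 2.1, the integral in the theorem diverges. ∎

*Proof of Corollary 1.4.* Combine Theorems 1.2 and 1.3 with (5.1). ∎

## Appendix A. The Cost of Impure Cubes

We prove Lemma 5.1. Call a family of events indexed by cubes of side $2\ell$ *rare* if it satisfies a bound of the form stated there. A union of $J$ rare families is rare. Indeed, if it occurs in $k$ cubes, then one of the families occurs in at least $k/J$ of them, and there are at most $J2^k$ choices. Below, $\Delta$ is a cube of side $2\ell$ and $\Delta'$ is one of its subcubes of side $\ell$.

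**The lattice gas.** We use the Edwards–Sokal coupling, and the following known result. Let $\beta>\beta_c$ and $\delta>0$. Under the free FK–Ising measure on $\Delta$, there is a cluster with at least $(m^*-\delta)|\Delta|$ vertices, except with probability $e^{-c\ell^{d-1}}$, for large $\ell$. This is due to [CM] for $d=2$ and to [Pi] for $d\ge3$. That it holds for all $\beta>\beta_c$, with density $m^*$, uses [Bo1, Bo2].

Tile each $\Delta'$ by cubes of a fixed large side $k_0$, up to a boundary layer. Call a vertex *enclosed* if it is not connected to the inner boundary of its tile. The following three families are rare.

1. *The edges inside $\Delta$ form no cluster with at least $(m^*-\delta)|\Delta|$ vertices.* This event is decreasing. Given all other edges, the law in $\Delta$ dominates the free measure.
2. *Some $\Delta'$ has fewer than $(1-m^*-\delta)|\Delta'|$ enclosed vertices.* Given all other edges, the law in a tile is dominated by the wired measure. Under that measure, the expected fraction of enclosed vertices tends to $1-m^*$ as $k_0\to\infty$. Azuma's inequality gives a conditional bound $e^{-c\ell^d}$.
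3. *In some $\Delta'$, the enclosed spins have a sum of modulus greater than $\delta|\Delta'|$.* Given the edges, these spins are constant on clusters of size at most $k_0^d$, which have independent fair signs. Apply Hoeffding's inequality.

Suppose that none of these occurs. Each $\Delta'$ has at most $(m^*+\delta)|\Delta'|$ vertices that are not enclosed, and the large cluster consists of such vertices. So this cluster has at least $(m^*-2^{d+1}\delta)|\Delta'|$ vertices in each $\Delta'$. At most $2\delta|\Delta|$ vertices are neither enclosed nor in it. If $s$ is its sign, then
$$s\,m(\Delta')\ge m^*-(2^{d+2}+1)\delta\qquad\text{for every }\Delta'.$$
For small $\delta$, the cube $\Delta$ is therefore pure.

**The Widom–Rowlinson model.** Forget the signs, and join points at distance at most $1$. The resulting process has density proportional to $2^{\#\text{components}}$ with respect to the Poisson process of intensity $z$, as in [CCK]. A new point meets at most $k_d$ components, where $k_d$ depends only on $d$. So the Papangelou intensity lies between $z'=2^{1-k_d}z$ and $2z$. By [GK], the process dominates the Poisson process of intensity $z'$, and is dominated by that of intensity $2z$.

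Divide $\Delta$ into cells of side $1/r$, where $r=\lceil\sqrt{d+3}\rceil$. All particles in a nearest-neighbour cluster of occupied cells then have the same sign. Let $\delta=2^{-k_d-d-6}$. The following events are monotone, so it suffices to bound them for Poisson processes. For large $z$ they are rare.

1. *No cluster of occupied cells contains a fraction $1-\delta$ of all cells.* By [DP], this has probability at most $e^{-c\ell^{d-1}}$ for Bernoulli site percolation with parameter close enough to $1$.
2. *Some collection of at most a fraction $\delta$ of the cells contains more than $6\delta z|\Delta|$ particles.* A union bound and Chernoff's inequality give probability at most $2^{r^d|\Delta|}e^{-2\delta z|\Delta|}$.
3. *Some $\Delta'$ contains fewer than $z'|\Delta'|/2$ particles.* This has probability at most $e^{-c\ell^d}$.

If none of these occurs and $s$ is the sign of the large cluster, then
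$$s\,m(\Delta')\ge z'/2-12\cdot2^d\delta z\ge z'/4\qquad\text{for every }\Delta'.$$
So the lemma holds with $a=z'/4$. ∎
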